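# A Short Proof of the Minimax Rate for Poisson Inverse Problems under $\ell_q$-ball Sparsity

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Raskutti studied the model $y\sim\mathrm{Poisson}(TAf^*)$, where $A$ is positive and flux-preserving and the coefficients of $f^*$ in an orthonormal basis lie in an $\ell_q$-ball. They identified the minimax rate $R_q(\frac{\log p}{T})^{1-q/2}$ and showed that the Lasso attains it. We give short, self-contained proofs of their lower bound, their upper bound and their restricted eigenvalue theorem. The lower bound follows from the Cauchy–Schwarz inequality and needs no restricted isometry assumption. The upper bound follows from Hölder's inequality and extends to smaller sample sizes. The restricted eigenvalue condition follows from a union bound over averages of signed coordinate vectors. We use no packing sets, Fano inequality, cone conditions, nets, chaining or peeling.

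## 1 Introduction

Photon-limited imaging and related counting experiments are commonly described by the model

$$y_i\sim\mathrm{Poisson}\big(T(Af^*)_i\big),\qquad 1\le i\le n, \tag{1}$$

with independent counts $y_i$. The intensity $T>0$ and the sensing matrix $A\in\mathbb R^{n\times p}$ are known, $p\ge2$, and the signal $f^*$ is a probability vector. A physical device neither records negative rates nor creates flux, so $A$ has non-negative entries and column sums at most one.

Sparsity is measured in an orthonormal basis $D=[p^{-1/2}\mathbf 1,\bar D]$ of $\mathbb R^p$. For $0<q\le1$ and $R_q>0$, the signal class is

$$\mathcal F=\{f\in\mathbb R^p_+:\ \|f\|_1=1,\ \|\bar D^\top f\|_q^q\le R_q\}.$$

Jiang, Raskutti and Willett [2] treated the strictly sparse version of this problem. The main result of Li and Raskutti [1] is the minimax rate over $\mathcal F$. It consists of a lower bound for all estimators (their Theorem 1) and a matching upper bound for the Lasso (their Theorem 2). Their Theorem 3 verifies the design condition of the upper bound for random matrices.

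### 1.1 Our Contributions

We prove all three theorems from first principles.

- **Lower bound.** We compare a family of sparse perturbations with the uniform signal by one change of measure. The isometry assumption of [1] is not needed.
- **Upper bound.** The Lasso error $h$ is controlled by the single quantity $\sum_j\min(|h_j|,|\beta^*_j|)$, where $\beta^*=\bar D^\top f^*$. Hölder's inequality bounds this quantity without any splitting into large and small coefficients.
- **Restricted eigenvalues.** We check the design on an explicit finite set. Every vector is, up to scale, the mean of a random element of that set, so Jensen's inequality completes the proof.

Section 2 states the results, and Section 3 discusses them and credits the ideas we borrow. Section 4 contains the proofs. Two Chernoff bounds are deferred to the appendix.

## 2 Assumptions and Main Results

Throughout we write

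$$d=p-1,\qquad X=\sqrt n\,A\bar D\in\mathbb R^{n\times d},\qquad \tau=\sqrt{\frac{\log p}{T}},\qquad K=R_q\tau^{-q}.$$

Thus $K$ is the effective sparsity, and the target rate is $K\tau^2=R_q(\frac{\log p}{T})^{1-q/2}$. The integer $\tilde K$ of [1] is of order $K$.

### 2.1 Minimax Lower Bound

The lower bound requires only one assumption.

**Assumption 1.** Every entry of $A$ lies in $[\frac1{2n},\frac1n]$.

This is Assumption 2.1 of [1], where $A$ is written as

$$A=\frac{\tilde A+(a_u-2a_\ell)n^{-1/2}\mathbf 1_{n\times p}}{2(a_u-a_\ell)\sqrt n}$$

with the entries of $\sqrt n\tilde A$ in $[a_\ell,a_u]$. It implies the physical constraints, and for every probability vector $f$ it gives

$$\frac{T}{2n}\le (TAf)_i\le\frac Tn. \tag{2}$$

Let $V_k$ be the set of vectors in $\{-1,0,1\}^d$ with exactly $k$ non-zero entries. The localization quantity of [2] is $\Lambda_k=\max_{v\in V_k}\|\bar Dv\|_\infty$.

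**Theorem 1.** *Suppose Assumption 1 holds. Let $1\le k\le d/16$ be an integer and set*

$$a=\min\left\{\frac1{p\Lambda_k},\ \Big(\frac{R_q}k\Big)^{1/q},\ \sqrt{\frac{\log(d/k)}{2T}}\right\}.$$

*For every estimator $\hat f$ there is an $f^*\in\mathcal F$ such that $\|\hat f-f^*\|_2^2\ge ka^2/4$ with probability greater than $\frac12$.*

*In particular, suppose $1\le\tilde K\le\min(d/16,\,C_0K)$. Then for every $\hat f$ there is an $f^*\in\mathcal F$ such that, with probability greater than $\frac12$,*

$$\|\hat f-f^*\|_2^2\ge C_L\max_{1\le k\le\tilde K}\min\left(\frac{k}{p^2\Lambda_k^2},\frac{k\log(p/k)}{T}\right),\qquad C_L=\tfrac14\min\{\tfrac14,C_0^{-2/q}\}. \tag{3}$$

**Remarks:**

- Inequality (3) is Theorem 1 of [1], with $C_0$ the constant implicit in $\tilde K=O(K)$. Their condition $p\ge\frac{33}2\tilde K+1$ implies $\tilde K\le d/16$. Their isometry assumption and their condition $p\ge260$ are not used.
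- If $K\ge1$ and $C_0\ge1$, one may also take $C_L=1/(32C_0)$, which is free of $q$. To see this, apply the theorem with $k'=\min(k,\lfloor K\rfloor)\ge k/(2C_0)$ in place of $k$. We have $\Lambda_{k'}\le\Lambda_k$, because $\Lambda_k$ is the largest sum of $k$ absolute entries in a row of $\bar D$.

### 2.2 $\ell_1$-based Method

The estimator of [1] is $\hat f=D\hat\theta$, where

$$\hat\theta\in\arg\min_{\theta\in\mathbb R^p,\ \theta_1=p^{-1/2}}\ \frac n{T^2}\|y-TAD\theta\|_2^2+\lambda\|\theta\|_1. \tag{4}$$

**Assumption 2.** Every column of $X$ satisfies $\|Xe_j\|_2^2\le M$.

**Assumption 3.** There are $k_1,k_2>0$ such that

$$\|Xx\|_2\ge k_1\|x\|_2-k_2\sqrt{\frac{\log p}n}\,\|x\|_1\qquad\text{for all }x\in\mathbb R^d.$$

Assumption 3 is Assumption 2.4 of [1]. Their Assumption 2.2 is the upper isometry bound $\|\tilde ADu\|_2^2\le(1+\delta_{\tilde K})\|u\|_2^2$ for $2\tilde K$-sparse $u$. Since $X=\tilde A\bar D/(2(a_u-a_\ell))$, applying that bound to coordinate vectors gives our Assumption 2 with their constant $M=\frac{1+\delta_{\tilde K}}{4(a_u-a_\ell)^2}$.

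**Theorem 2.** *Suppose Assumptions 1–3 hold, $f^*\in\mathcal F$ and $T\ge2n\log p$. Let $\lambda=2\sqrt{32M\log p/T}$. With probability at least $1-2/p$, every solution of (4) satisfies*

$$\|\hat f-f^*\|_2^2\le R_q\max\left\{\frac{8\lambda}{k_1^2},\ \Big(\frac{64k_2^2R_q\log p}{k_1^2\,n}\Big)^{1/q}\right\}^{2-q}. \tag{5}$$

*In particular, if $n\ge c_0K\log p$ for some $c_0>0$, then*

$$\|\hat f-f^*\|_2^2\le C_UR_q\Big(\frac{\log p}T\Big)^{1-q/2},\qquad C_U=\max\left\{\frac{64\sqrt{2M}}{k_1^2},\Big(\frac{64k_2^2}{c_0k_1^2}\Big)^{1/q}\right\}^{2-q}. \tag{6}$$

**Remarks:**

- Inequality (6) is Theorem 2 of [1], with the same estimator and tuning parameter. The condition $n\ge c_0K\log p$ is their Assumption 2.3.
- The proof of Lemma 6 in [1] implicitly needs $c_0>16k_2^2/k_1^2$. In that range our proof also gives a constant $C_U$ that is free of $q$; see the end of Section 4.2. The bound (6) holds for every $c_0>0$.

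### 2.3 Restricted Eigenvalue Condition

A random vector $Z\in\mathbb R^p$ is *isotropic and $\psi_2$ with constant $\alpha\ge1$* if, for every unit vector $x$,

$$\mathbb E\langle Z,x\rangle^2=1\qquad\text{and}\qquad\mathbb E\exp(\langle Z,x\rangle^2/\alpha^2)\le2.$$

**Theorem 3.** *Let $\Gamma\in\mathbb R^{n\times p}$ have independent rows that are isotropic and $\psi_2$ with constant $\alpha$. With probability at least $1-2\exp(-n/(32\alpha^4))$,*

$$\frac{\|\Gamma x\|_2}{\sqrt n}\ge\frac{\|x\|_2}{\sqrt2}-16\alpha^3\sqrt{\frac{\log p}n}\,\|x\|_1\qquad\text{for all }x\in\mathbb R^p. \tag{7}$$

*If $n\ge32\alpha^4\log(2p)$, then on the same event $\|\Gamma e_j\|_2^2\le2\alpha^2n$ for all $j$.*

**Remarks:**

- This contains Theorem 3 of [1], which has $\frac14$ in place of $\frac1{\sqrt2}$ and an unspecified constant $C_\alpha$ in place of $16\alpha^3$. Their proof yields $C_\alpha$ of order $\alpha^2$.
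- The exponent in the probability depends on $\alpha$, as it does in the proof in [1]. This is unavoidable: a row that equals $\pi^{-1/2}$ times a random sign vector with probability $\pi$, and zero otherwise, gives $\Gamma=0$ with probability $(1-\pi)^n$.

For a concrete design, let $A_{ij}=(3+\varepsilon_{ij})/(4n)$ with independent random signs $\varepsilon_{ij}$. Assumption 1 holds, and $X=\Gamma/(4\sqrt n)$ with $\Gamma=\varepsilon\bar D$.

Each unit marginal $\xi$ of a row of $\Gamma$ is a sum of random signs with variance one, so $\mathbb Ee^{s\xi}\le e^{s^2/2}$. If $g$ is an independent standard normal variable, then

$$\mathbb Ee^{\xi^2/4}=\mathbb Ee^{\xi g/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2.$$

Theorem 3 therefore applies in dimension $d$ with $\alpha=2$. For $p\ge3$ and $n\ge512\log(2p)$, Assumptions 2 and 3 hold with probability at least $1-2e^{-n/512}$, with $M=\frac12$, $k_1=\frac1{4\sqrt2}$ and $k_2=32$.

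## 3 Discussion

### 3.1 Dependence on $T$ and $n$

The two bounds match in the following regime. Let $k=\lfloor K\rfloor\ge1$, and suppose that for some fixed $\gamma\in(0,1)$,

$$d/k\ge\max(16,p^\gamma)\qquad\text{and}\qquad T\ge p^2\Lambda_k^2\log p.$$

Then $a^2\ge\gamma\tau^2/2$ and $k\ge K/2$ in Theorem 1, so the lower bound is at least $\gamma K\tau^2/16$. Under the hypotheses of (6), the Lasso error is at most $C_UK\tau^2$. The minimax rate is therefore $R_q(\frac{\log p}T)^{1-q/2}$.

The lower bound places no condition on $n$, even indirectly through an isometry property. In (5), the sample size appears only in the second term, which is of order $R_q^{2/q}(\frac{\log p}n)^{2/q-1}$. Up to the argument of the logarithm, this is the squared Gelfand width of the $\ell_q$-ball [3].

### 3.2 Comparison to related results

**Lower bound.** The proofs in [1, 2] construct a packing of $V_k$, bound pairwise Kullback–Leibler divergences by an isometry property, and apply Fano's inequality. We keep their perturbations of the uniform signal.

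Replacing a packing by a bound on the mass of small balls is an idea of Duchi and Wainwright [4]. Our Cauchy–Schwarz step is an elementary form of the $\chi^2$ bound of Chen, Guntuboyina and Zhang [5]. For Gaussian noise, Candès and Davenport [6] showed that the Frobenius norm of the design can replace an isometry property; see also [7]. Here Assumption 1 already bounds that norm, and the second moment of the Poisson likelihood ratio is explicit.

**Upper bound.** Following Negahban et al. [8], the proof in [1] thresholds the coefficients, confines the error to an enlarged cone, proves restricted strong convexity on that set, and solves a quadratic inequality. We retain the standard basic inequality and the Chernoff bound for the noise. The other steps are replaced by classical interpolation between $\ell_q$ and $\ell_2$, applied to the vector with entries $\min(|h_j|,|\beta_j^*|)$. A thresholded form of this interpolation appears in [9].

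**Restricted eigenvalues.** The proof in [1] combines the empirical process theorem of [10] with peeling. The closest arguments to ours are those of Oliveira [11] and of Lecué and Mendelson [12], and we take our averaging step from them. They use Maurey's empirical method [13] to transfer a lower bound from sparse vectors to all vectors. Their input is a bound uniform over all sparse vectors, proved by a PAC-Bayesian argument in [11] and by VC theory in [12].

Our observation is that this input can be dropped. After normalization, Maurey's random vector takes finitely many values, so a union bound suffices. Such finite sets are familiar as approximating nets, for example in [14], but here no uniform approximation estimate is needed.

## 4 Proofs

The three proofs are independent of one another and use no results from the references.

### 4.1 Proof of Theorem 1

We show that a single estimate is close to only a small fraction of the candidate signals, and that the likelihood ratios are too small to make up for this.

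*Proof.* Write $V=V_k$ and $\rho=k/d\le\frac1{16}$. For $v\in V\cup\{0\}$ set

$$f_v=p^{-1}\mathbf 1+a\bar Dv.$$

These signals lie in $\mathcal F$, because $\mathbf 1^\top\bar D=0$, $a\Lambda_k\le1/p$ and $ka^q\le R_q$. Let $\mathbb P_v$ be the law of $y$ under $f_v$, and let $L_v=d\mathbb P_v/d\mathbb P_0$.

*Likelihood ratios.* Since $\mathbf 1^\top\bar D=0$, subtracting $\frac3{4n}$ from every entry of $A$ leaves $X$ unchanged. The new entries are at most $\frac1{4n}$ in absolute value, so $\|X\|_F^2\le p/16$. The average of $vv^\top$ over $V$ is $\rho I$. Hence the average of $\|Xv\|_2^2$ is $\rho\|X\|_F^2<k/8$. By Markov's inequality, the set

$$W=\{v\in V:\|Xv\|_2^2\le k/4\}$$

contains more than half of $V$.

Under Poisson$(\nu)$, the likelihood ratio of Poisson$(\mu)$ has second moment

$$e^{\nu-2\mu}\sum_{j\ge0}\frac{(\mu^2/\nu)^j}{j!}=e^{(\mu-\nu)^2/\nu}.$$

By independence, (2) and the choice of $a$, every $v\in W$ therefore satisfies

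$$\mathbb E_0L_v^2\le\exp\Big(\frac{2n}T\|TaA\bar Dv\|_2^2\Big)=\exp\big(2Ta^2\|Xv\|_2^2\big)\le\rho^{-k/4}. \tag{8}$$

*Counting.* Let $N(y)=\{v\in V:\|\hat f(y)-f_v\|_2^2<ka^2/4\}$. If this set is non-empty, fix an element $v'$. Every $v\in N(y)$ has $\|v-v'\|_2^2<k$ by the triangle inequality. The supports $S$ of $v$ and $S'$ of $v'$ satisfy $\|v-v'\|_2^2\ge2(k-|S\cap S'|)$, so $|S\cap S'|>k/2$.

At most $2^{k-1}$ subsets $U$ of $S'$ have more than $k/2$ elements. Each lies in the support of a fraction at most $\rho^{|U|}\le\rho^{(k+1)/2}$ of the vectors in $V$. Thus, for every $y$,

$$\frac{|N(y)|}{|V|}\le2^{k-1}\rho^{(k+1)/2}=\frac{\sqrt\rho}2(16\rho)^{k/4}\rho^{k/4}\le\frac{\rho^{k/4}}8. \tag{9}$$

*Change of measure.* The Cauchy–Schwarz inequality, together with (8), (9) and $|W|>|V|/2$, gives

$$\frac1{|W|}\sum_{v\in W}\mathbb P_v\big(v\in N(y)\big)=\mathbb E_0\frac1{|W|}\sum_{v\in W}L_v\mathbf 1_{\{v\in N(y)\}}\le\Big(\rho^{-k/4}\,\mathbb E_0\frac{|N(y)|}{|W|}\Big)^{1/2}<\frac12.$$

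Some $v\in W$ therefore has $\mathbb P_v(v\notin N(y))>\frac12$, which is the first claim.

For (3), take the maximizing $k$. Since $k\le C_0K$, we have $(R_q/k)^{2/q}\ge C_0^{-2/q}\log(p/k)/T$. Since $p/k\le(d/k)^2$, we have $\log(d/k)\ge\frac12\log(p/k)$. Substituting these into $ka^2/4$ gives (3). ∎

### 4.2 Proof of Theorem 2

We reduce the problem to one scalar inequality for the size of the error. Randomness enters only through the following lemma, which is proved in the appendix. Let $w=\frac{\sqrt n}T(y-TAf^*)$.

**Lemma 1.** *Under the hypotheses of Theorem 2, $\|X^\top w\|_\infty\le\lambda/4$ with probability at least $1-2/p$.*

*Proof of Theorem 2.* We work on the event of Lemma 1. Put $\beta^*=\bar D^\top f^*$ and $h=\bar D^\top(\hat f-f^*)$. The first coefficients of $\hat f$ and $f^*$ agree, so $\|\hat f-f^*\|_2=\|h\|_2$. We may assume $h\ne0$, and we define $t>0$ by

$$\|h\|_2^2=R_qt^{2-q}.$$

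Up to an additive constant, the objective (4) at $\hat\theta$ equals $\|w-Xh\|_2^2+\lambda\|\beta^*+h\|_1$. Comparing with its value at $D^\top f^*$ and using $2\langle X^\top w,h\rangle\le\frac\lambda2\|h\|_1$, we obtain

$$\|Xh\|_2^2+\frac\lambda2\|h\|_1\le\lambda\sum_j\big(|h_j|+|\beta_j^*|-|\beta_j^*+h_j|\big)\le2\lambda\sum_j\min(|h_j|,|\beta_j^*|). \tag{10}$$

A minimum is at most any weighted geometric mean. Hence, by Hölder's inequality,

$$\sum_j\min(|h_j|,|\beta_j^*|)\le\sum_j\big(|\beta_j^*|^q\big)^{\frac1{2-q}}\big(h_j^2\big)^{\frac{1-q}{2-q}}\le R_q^{\frac1{2-q}}\big(\|h\|_2^2\big)^{\frac{1-q}{2-q}}=\frac{\|h\|_2^2}t. \tag{11}$$

For $q=1$ this is just $\min(|h_j|,|\beta_j^*|)\le|\beta_j^*|$. Together, (10) and (11) give

$$\|Xh\|_2\le\sqrt{2\lambda/t}\,\|h\|_2,\qquad\|h\|_1\le\frac{4\|h\|_2^2}{t}=4\sqrt{R_q/t^q}\,\|h\|_2.$$

Substituting these into Assumption 3 and dividing by $\|h\|_2$ yields

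$$k_1\le\sqrt{\frac{2\lambda}t}+4k_2\sqrt{\frac{R_q\log p}{n\,t^q}}. \tag{12}$$

One of the two terms on the right is at least $k_1/2$, and solving for $t$ in each case gives (5). Finally, $\lambda=8\sqrt{2M}\,\tau$, and $n\ge c_0K\log p$ means that $R_q\log p/n\le\tau^q/c_0$. This gives (6). ∎

When $\kappa=k_1-4k_2/\sqrt{c_0}$ is positive, (12) shows that either $t\le\tau$ or $t\le2\lambda/\kappa^2$. In that case (6) also holds with $C_U=\max\{1,16\sqrt{2M}/\kappa^2\}^2$, which is free of $q$.

### 4.3 Proof of Theorem 3

We check the lower bound on a finite set and extend it to all vectors by averaging. Put $b=n/(32\alpha^4)$. The following estimate for a single vector is proved in the appendix.

**Lemma 2.** *For each fixed $z\in\mathbb R^p$,*

$$\mathbb P\big(\|\Gamma z\|_2^2<\tfrac n2\|z\|_2^2\big)\le e^{-2b},\qquad\mathbb P\big(\|\Gamma z\|_2^2>2\alpha^2n\|z\|_2^2\big)\le e^{-n}.$$

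In dimension one the first bound is already (7), so we may keep the standing assumption $p\ge2$.

*Proof of Theorem 3.* Let $m=\lfloor b/\log(2p)\rfloor$. If $m=0$, then $n<64\alpha^4\log p$. The coefficient of $\|x\|_1$ in (7) then exceeds one, and (7) is trivial.

Suppose $m\ge1$, that is, $n\ge32\alpha^4\log(2p)$. Let $\mathcal G$ be the set of averages of $m$ vectors chosen, with repetition, from $\{\pm e_1,\dots,\pm e_p\}$. Both $|\mathcal G|$ and $p$ are at most $(2p)^m\le e^b$. By Lemma 2, outside an event of probability at most $e^{-b}+e^{b-n}\le2e^{-b}$,

$$\|\Gamma z\|_2^2\ge\tfrac n2\|z\|_2^2\quad\text{for all }z\in\mathcal G,\qquad\|\Gamma e_j\|_2^2\le2\alpha^2n\quad\text{for all }j. \tag{13}$$

Fix a matrix $\Gamma$ satisfying (13). By homogeneity it suffices to prove (7) when $\|x\|_1=1$. Let $\zeta$ equal $\operatorname{sign}(x_j)e_j$ with probability $|x_j|$, and let $z$ be the average of $m$ independent copies of $\zeta$. Then $z\in\mathcal G$ and $\mathbb Ez=x$. Jensen's inequality, (13) and the formula for the variance of an average give

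$$\frac n2\|x\|_2^2\le\frac n2\,\mathbb E\|z\|_2^2\le\mathbb E\|\Gamma z\|_2^2\le\|\Gamma x\|_2^2+\frac{\mathbb E\|\Gamma\zeta\|_2^2}m\le\|\Gamma x\|_2^2+\frac{2\alpha^2n}m.$$

Since $m\ge b/(2\log(2p))\ge n/(128\alpha^4\log p)$, the last term is at most $256\alpha^6\log p$. Taking square roots and dividing by $\sqrt n$ proves (7). ∎

## 5 Appendix

### 5.1 Proof of Lemma 1

Let $\mu=TAf^*$. Fix a column $j$ and a sign $\sigma$, and put $u_i=\sigma\lambda\sqrt nX_{ij}/(8M)$. Assumption 2 gives

$$\|u\|_2^2\le\frac{\lambda^2n}{64M}=\frac{2n\log p}T\le1.$$

Using $e^s-1-s\le s^2$ for $|s|\le1$, and $\mu_i\le T/n$ from (2), we get

$$\mathbb Ee^{\langle u,y-\mu\rangle}=\exp\Big(\sum_i\mu_i(e^{u_i}-1-u_i)\Big)\le\exp\Big(\frac Tn\|u\|_2^2\Big)\le p^2.$$

If $\sigma(X^\top w)_j>\lambda/4$, then $\langle u,y-\mu\rangle>\lambda^2T/(32M)=4\log p$. By Markov's inequality this has probability at most $p^{-2}$. A union bound over the $2d$ choices of $(j,\sigma)$ completes the proof. ∎

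### 5.2 Proof of Lemma 2

We may take $\|z\|_2=1$. The variables $U_i=(\Gamma z)_i^2$ are independent and satisfy $\mathbb EU_i=1$ and $\mathbb Ee^{U_i/\alpha^2}\le2$. Markov's inequality gives

$$\mathbb P\Big(\sum_iU_i>2\alpha^2n\Big)\le2^ne^{-2n}\le e^{-n}.$$

For $u\ge0$ we have $e^u\ge1+u^2/2$, so $\mathbb EU_i^2\le2\alpha^4$. We also have $e^{-u}\le1-u+u^2/2$, so $\mathbb Ee^{-sU_i}\le\exp(-s+\alpha^4s^2)$ for $s>0$. Taking $s=1/(4\alpha^4)$ yields

$$\mathbb P\Big(\sum_iU_i<\frac n2\Big)\le\exp\Big(n\big(-\tfrac s2+\alpha^4s^2\big)\Big)=\exp\Big(-\frac n{16\alpha^4}\Big)=e^{-2b}.$$

∎
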